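\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Riemann--Hilbert Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathsf K}
\newcommand{\X}{\mathsf X}
\newcommand{\Id}{\mathbf I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bj}{\mathbf j}
\newcommand{\bg}{\mathbf g}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\by}{\mathbf y}

\title{\sc A direct proof of the Painlev\'e representations for joint moments of orthogonal and symplectic characteristic polynomials}
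\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis, Bothner, Keating, Simm and Wei recently found the large-$N$ limit of the joint moments of the characteristic polynomial and its second derivative over $\mathrm{USp}(2N)$ and $\mathrm{SO}(2N)$, for all admissible exponents. They expressed it through the Bessel point process and through a solution of the $\sigma$-Painlev\'e III$'$ equation specified by a Riemann--Hilbert problem. We give a short proof of these results. Convergence of the moments follows from one bound on the Jacobi kernel and H\"older's inequality. The Riemann--Hilbert problem is solved exactly by the resolvent of the Bessel kernel, which identifies the transcendent and gives its differential equation. No steepest descent analysis, finite-$N$ Painlev\'e equation or expansion of the transcendent is needed. We also correct a factor of $4$ in the normalization of the limiting random variable.
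\end{abstract}

\tableofcontents

\section{Introduction}

Many limit laws of random matrix theory are Fredholm determinants whose logarithmic derivatives solve Painlev\'e equations. The sine kernel \cite{JMMS} and the Bessel kernel \cite{TW} give classical examples. Its, Izergin, Korepin and Slavnov \cite{IIKS} showed that inverting an operator of this kind amounts to solving a Riemann--Hilbert problem. We apply their idea to the joint moments
\[
F_N^{\mathrm G}(s,h)=\int_{\mathrm G(2N)}|\varphi_A(0)|^{s-h}\,|\varphi_A''(0)|^h\dd\mu_{\mathrm{Haar}}(A),
\qquad \varphi_A(\theta)=\det(\Id-\ee^{-\ii\theta}A),
\]
where $\mathrm G$ is $\mathrm{USp}$ or $\mathrm{SO}$.

These averages model central values of $L$-functions and their derivatives in symplectic and orthogonal families. The case $h=0$ was evaluated by Keating and Snaith \cite{KS}. Derivatives were treated by Altu\u g et al.\ \cite{Altug}, by Gunes \cite{Gunes}, and by Assiotis, Gunes, Keating and Wei \cite{AGKW}, for restricted exponents. The full range was settled by Assiotis, Bothner, Keating, Simm and Wei \cite{ABKSW}. Their proof builds on the steepest descent analysis of Chen, Chen and Fan \cite{CCF}. It bounds the derivatives of a Laplace transform near the origin, uniformly in $N$, by differentiating two small-norm Riemann--Hilbert problems to arbitrary order. Our purpose is to prove the same theorems without this analysis.

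To state them, let $a>-1$ and let $0<\mathfrak B_a^1<\mathfrak B_a^2<\cdots$ be the Bessel point process. This is the determinantal process on $(0,\infty)$ with kernel
\begin{equation}\label{bessel}
\K(u,v)=\frac{J_a(\sqrt u)\sqrt vJ_a'(\sqrt v)-\sqrt uJ_a'(\sqrt u)J_a(\sqrt v)}{2(u-v)}
=\frac14\int_0^1J_a(\sqrt{yu})J_a(\sqrt{yv})\dd y .
\end{equation}
The operator $\K$ is an orthogonal projection on $L^2(0,\infty)$; see \cite[Section 2.1]{Ruzza} for this fact and for the second equality. Put
\begin{equation}\label{defe}
\mathfrak e(a)=4\sum_{i\ge1}\frac1{\mathfrak B_a^i}.
\end{equation}

\subsection{Main results}

The next two statements are Theorems 1.3 and 1.5 of \cite{ABKSW}, with the normalization explained in Remark~\ref{four}. We write $G$ for the Barnes function.

\begin{thm}\label{thm1}
For $s>-\frac32$ and $h\in\C$ with $\re h<s+\frac32$,
\[
\lim_{N\to\infty}\frac{F_N^{\mathrm{USp}}(s,h)}{N^{\frac{s(s+1)}2+2h}}
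=\frac{2^{\frac{s^2}2}G(1+s)\sqrt{\Gamma(1+s)}}{\sqrt{G(1+2s)\Gamma(1+2s)}}\;
\E\bigg[\Big(1+\frac{\mathfrak e(s+\frac12)}2\Big)^h\bigg].
\]
For $s>-\frac12$ and $h\in\C$ with $\re h<s+\frac12$,
\[
\lim_{N\to\infty}\frac{F_N^{\mathrm{SO}}(s,h)}{N^{\frac{s(s-1)}2+2h}}
=\frac{2^{\frac{s^2}2}G(1+s)\sqrt{\Gamma(1+2s)}}{\sqrt{G(1+2s)\Gamma(1+s)}}\;
\E\bigg[\Big(1+\frac{\mathfrak e(s-\frac12)}2\Big)^h\bigg].
\]
\end{thm}

Each prefactor is read as the positive square root of its square, after removable singularities have been filled in.

\begin{thm}\label{thm2}
Let $a>-1$. For every $t>0$, RHP~\ref{rhp} has a unique solution. With $C_1(t)$ as in \eqref{atinf}, the function
\begin{equation}\label{defsigma}
\sigma(t;a)=-\frac\ii2[C_1(t)]_{12}+\frac{1-4a^2}{16}-t
\end{equation}
satisfies the $\sigma$-Painlev\'e \textnormal{III}$'$ equation
\begin{equation}\label{PIII}
(t\sigma'')^2+4(\sigma'+1)^2(t\sigma'-\sigma)-\Big(a\sigma'+a+\frac12\Big)^2=0,\qquad t>0.
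\end{equation}
If $\re h<a+1$ and $n$ is any non-negative integer with $n>\re h$, then
\begin{equation}\label{mellin}
\E\bigg[\Big(1+\frac{\mathfrak e(a)}2\Big)^h\bigg]
=\frac{(-1)^n}{\Gamma(n-h)}\int_0^\infty z^{n-h-1}\frac{\mathrm d^n}{\mathrm dz^n}
\exp\bigg[\int_0^z\sigma(t;a)\frac{\mathrm dt}t\bigg]\dd z,
\end{equation}
and both sides converge absolutely. The choices $a=s+\frac12$ and $a=s-\frac12$ give the two expectations in Theorem~\ref{thm1}.
\end{thm}

\begin{rmk}\label{four}
In \cite{ABKSW}, $\mathfrak e(a)$ is printed without the factor $4$ in \eqref{defe}. With the kernel \eqref{bessel} the factor is necessary, because the hard-edge variable of the Jacobi ensemble is $4N^2x$ rather than $N^2x$. Equivalently, one may omit the factor and use the kernel $4\K(4u,4v)$. The function $\sigma$ is unaffected.

Here is a check. The mean of $\varphi_A(\theta)$ over $\mathrm{USp}(2N)$ is $\sum_{k=0}^N\ee^{-2\ii k\theta}$, and $\varphi_A''(0)\le0$, so $F_N^{\mathrm{USp}}(1,1)\sim\frac43N^3$. By \eqref{bessel}, $\E\sum_i1/\mathfrak B_a^i=\frac12\int_0^\infty J_a(r)^2\dd r/r=1/(4a)$ for $a>0$. At $s=h=1$, Theorem~\ref{thm1} therefore gives $\frac43$ with the factor, and would give $\frac{13}{12}$ without it.
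\end{rmk}

\subsection{Proof strategies}

For $a,b>-1$, the Jacobi ensemble with parameters $(a,b)$ is the law on $(0,1)^N$ with density proportional to $\prod_jx_j^a(1-x_j)^b\prod_{i<j}(x_i-x_j)^2$. Under this law, set
\[
\X_N=1+\frac1{2N^2}\sum_{j=1}^N\frac1{x_j},\qquad\text{and let}\qquad \X=1+\frac{\mathfrak e(a)}2 .
\]
As in \cite{AGKW,ABKSW}, Weyl's formula reduces Theorem~\ref{thm1} to the following statement.

\begin{prop}\label{prop:moments}
Let $a,b>-1$. Then $\X<\infty$ almost surely, and $\X_N\to\X$ in distribution. If $\re h<a+1$, then $\E|\X^h|<\infty$ and $\E[\X_N^h]\to\E[\X^h]$.
\end{prop}

The issue is uniform integrability, and only the smallest particle threatens it. We bound the inverse sum by the reciprocal of that particle times a linear statistic with a bounded test function. The first factor has bounded moments of every order below $a+1$. The second has a bounded exponential moment. Both facts follow from a bound on the one-point density.

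Theorem~\ref{thm2} concerns only the limit, so we prove it there. Define
\[
D(t)=\E\big[\ee^{-t\mathfrak e(a)/2}\big]>0,\qquad H(t)=tD'(t)/D(t),\qquad t>0.
\]

\begin{prop}\label{prop:rhp}
For $a>-1$ and $t>0$, RHP~\ref{rhp} has a unique solution, and $\sigma(t;a)=H(t)-t$.
\end{prop}

The function $D$ is a Fredholm determinant of $\K$. We write down the solution of RHP~\ref{rhp} in terms of the corresponding resolvent. A dilation shows that $H$ is a single resolvent pairing, and the same pairing appears in $[C_1]_{12}$. Computing one $2\times2$ determinant in two ways then gives \eqref{PIII}.

\subsection{Relation to earlier methods}

The diagonal bound in Lemma~\ref{lem:kernel} also appears in \cite[Lemma 5.1]{ABKSW}, where it is derived from the same estimate of Szeg\H o and used for convergence in distribution. We reprove it and observe that it controls the moments as well. Passing to the limit in a dominated Fredholm series is standard; see for instance \cite{CS}. The step from a Laplace transform to \eqref{mellin} is the one used in \cite{ABKSW}.

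That $D$ is governed by Painlev\'e III$'$ was first shown by Assiotis, Bedert, Gunes and Soor \cite[Section 3]{ABGS}, through a limit of the Laguerre ensemble. RHP~\ref{rhp} and its Lax pair are due to Xu, Dai and Zhao \cite{XDZ}, who prove solvability for $a>0$ by a vanishing lemma. The rank-one effect of dilations goes back to \cite{TW}.

The closest precedent for Section~\ref{sec:rhp} is the work of Ruzza \cite{Ruzza}, who applies the method of \cite{IIKS} to multiplicative statistics of the Bessel process; see also \cite{MSZ}. His symbols decay faster than every power. Ours decays only like $1/u$, so we give the construction in full.

Beyond classical facts about special functions, Haar measure and determinantal processes, none of these results is assumed. The article \cite{ABKSW} also contains small-$t$ expansions of $\sigma$ and finite-$N$ error estimates. We neither use nor reprove those.

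\section{Moment Convergence in the Full Range $a>-1$}\label{sec:moments}

In this section we prove Proposition~\ref{prop:moments}. Constants $C$ depend only on $a$ and $b$. Put
\[
m(u)=u^a\quad(0<u\le1),\qquad m(u)=u^{-1/2}\quad(u>1).
\]
Let $\Xi_N=\{4N^2x_j:x_j\le\frac12\}$, and let $\Xi_\infty$ be the Bessel process, with kernel $\K_\infty=\K$.

\begin{lem}\label{lem:kernel}
The process $\Xi_N$ is determinantal, with a positive semidefinite kernel $\K_N$ that converges pointwise to $\K$. Moreover,
\[
\K_N(u,u)\le Cm(u),\qquad u>0,\quad 1\le N\le\infty .
\]
\end{lem}

\begin{proof}
Let $P_k=P_k^{(a,b)}$ be the Jacobi polynomials, and set
\[
\psi_k(x)=\kappa_k^{-1/2}P_k(1-2x)\,x^{a/2}(1-x)^{b/2}\,\mathbf 1_{\{x\le1/2\}},\qquad
\kappa_k=\int_0^1P_k(1-2x)^2x^a(1-x)^b\dd x .
\]
Rescaling the Christoffel--Darboux kernel shows that $\Xi_N$ has kernel
\[
\K_N(u,v)=\frac14\int_0^1\chi_N(y,u)\chi_N(y,v)\dd y,\qquad
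\chi_N(y,u)=N^{-1/2}\psi_{\lfloor Ny\rfloor}\Big(\frac u{4N^2}\Big).
\]
We use three facts from \cite[(4.3.3), Theorems 7.32.2 and 8.1.1]{Szego}. As $k\to\infty$:
\begin{enumerate}
\item[(i)] $\kappa_k\sim1/(2k)$;
\item[(ii)] $P_k(\cos\theta)$ is $O(k^a)$ for $0\le\theta\le1/k$, and $O(k^{-1/2}\theta^{-a-1/2})$ for $1/k\le\theta\le\pi/2$;
\item[(iii)] $k^{-a}P_k(1-z^2/(2k^2))\to(z/2)^{-a}J_a(z)$, uniformly for bounded $z$.
\end{enumerate}
By (i) and (iii), $\chi_N(y,u)\to\sqrt{2y}\,J_a(y\sqrt u)$. By (i) and (ii), with $x=\sin^2(\theta/2)$,
\[
\psi_k(x)^2\le Cx^{-1/2}\min\{1,2(k+1)\sqrt x\}^{2a+1},\qquad k\ge0 .
\]
The number $\eta=(\lfloor Ny\rfloor+1)/N$ lies in $[y,1]$. Hence the ratio $\min\{1,\eta\sqrt u\}/\min\{1,\sqrt u\}$ also lies in $[y,1]$, and
\[
\chi_N(y,u)^2\le Cu^{-1/2}\min\{1,\eta\sqrt u\}^{2a+1}\le C(1+y^{2a+1})\,m(u).
\]
Since $a>-1$, the right side is integrable over $0<y<1$. This gives the bound. Dominated convergence gives $\K_N(u,v)\to\frac12\int_0^1yJ_a(y\sqrt u)J_a(y\sqrt v)\dd y=\K(u,v)$.
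\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Put $S_N=\sum_{u\in\Xi_N}1/u$ for $N\le\infty$. Then
\begin{equation}\label{XS}
\X=1+2S_\infty,\qquad 0\le\X_N-(1+2S_N)\le1/N .
\end{equation}
Let $\phi$ satisfy $\int|\phi|m<\infty$. Expanding the product gives
\begin{equation}\label{series}
\E\prod_{u\in\Xi_N}(1+\phi(u))=\sum_{k\ge0}\frac1{k!}\int_{(0,\infty)^k}\det[\K_N(u_i,u_j)]_{i,j=1}^k\prod_{i=1}^k\phi(u_i)\dd u_i .
\end{equation}
By Hadamard's inequality and Lemma~\ref{lem:kernel}, the determinant lies between $0$ and $\prod_iCm(u_i)$. This justifies the expansion and bounds it by $\exp(C\int|\phi|m)$. It also shows, by dominated convergence, that \eqref{series} tends as $N\to\infty$ to its value at $N=\infty$.

Now observe that
\[
S_N\le V_NW_N,\qquad V_N=\max\Big\{1,\sup_{u\in\Xi_N}\frac1u\Big\},\qquad W_N=\sum_{u\in\Xi_N}\min\Big\{1,\frac1u\Big\}.
\]
The choice $\phi(u)=\ee^{\min\{1,1/u\}}-1$ gives $\E[\ee^{W_N}]\le C$. For $0<p<a+1$,
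\[
\E[V_N^p]\le1+\int_0^1u^{-p}\K_N(u,u)\dd u\le1+\frac C{a+1-p}.
\]
Given $0<r<a+1$, choose $p\in(r,a+1)$. H\"older's inequality yields
\begin{equation}\label{UI}
\sup_{N\le\infty}\E[S_N^r]\le\sup_{N\le\infty}\big(\E[V_N^p]\big)^{r/p}\big(\E[W_N^{rp/(p-r)}]\big)^{1-r/p}<\infty .
\end{equation}
In particular, $S_\infty<\infty$ almost surely.

The choice $\phi(u)=\ee^{-2t/u}-1$ shows that $\E[\ee^{-2tS_N}]\to\E[\ee^{-2tS_\infty}]$ for every $t>0$. By \eqref{XS}, $\X_N\to\X$ in distribution. Finally, $\X_N\ge1$ and $|\X_N^h|=\X_N^{\re h}$. Applying \eqref{UI} with $\max\{0,\re h\}<r<a+1$ shows that $(\X_N^h)$ is uniformly integrable and that $\X^h$ is integrable.
\end{proof}

\section{An Exact Solution of the Model Riemann--Hilbert Problem}\label{sec:rhp}

In this section we prove Proposition~\ref{prop:rhp}. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the rays of arguments $\frac{2\pi}3,\pi,-\frac{2\pi}3$, oriented towards $0$, with the $+$ side on the left. All branches are principal, and $\sigma_1,\sigma_3$ are the Pauli matrices. Set $\Lambda(\xi)=\Id$ for $|\arg\xi|<\frac{2\pi}3$, and
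\[
\Lambda(\xi)=\begin{pmatrix}1&0\\\mp\ee^{\pm\pi\ii a}&1\end{pmatrix}\qquad\text{for }\tfrac{2\pi}3<\pm\arg\xi<\pi .
\]
Set also
\[
f(\xi)=\frac{\ee^{-\xi}}{2\pi\ii}\int_{-\infty}^0(-u)^a\ee^{u+2t/u}\frac{\mathrm du}{u-\xi}.
\]
Then $f_+(-v)-f_-(-v)=v^a\ee^{-2t/v}$ for $v>0$. The density, extended by zero, is a Schwartz function depending smoothly on $t>0$. Therefore $f$, $\partial_\xi f$ and $\partial_tf$ are bounded near $\xi=0$.

We use the model problem of \cite{XDZ} in the form given in \cite[RHP 2.1]{ABKSW}.

\begin{problem}\label{rhp}
Given $a>-1$ and $t>0$, find a $2\times2$ matrix function $\Psi$ such that:
\begin{enumerate}
\item[(a)] $\Psi$ is analytic off $\Sigma_1\cup\Sigma_2\cup\Sigma_3$, with continuous boundary values away from $0$.
\item[(b)] On $\Sigma_1,\Sigma_2,\Sigma_3$ respectively, $\Psi_+$ equals $\Psi_-$ multiplied on the right by
\[
\begin{pmatrix}1&0\\\ee^{\pi\ii a}&1\end{pmatrix},\qquad
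\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\\ee^{-\pi\ii a}&1\end{pmatrix}.
\]
\item[(c)] As $\xi\to\infty$, uniformly in $\arg\xi$,
\begin{equation}\label{atinf}
\Psi(\xi)=\Big[\Id+\frac{C_1(t)}\xi+O(\xi^{-2})\Big]\xi^{-\sigma_3/4}\,\frac{\Id+\ii\sigma_1}{\sqrt2}\,\ee^{\xi^{1/2}\sigma_3}.
\end{equation}
\item[(d)] For some $\widetilde\Psi$ that is analytic at $0$ and has determinant $1$,
\[
\Psi(\xi)=\widetilde\Psi(\xi)\begin{pmatrix}1&f(\xi)\\0&1\end{pmatrix}\ee^{t\sigma_3/\xi}\,\xi^{a\sigma_3/2}\Lambda(\xi)\qquad\text{near }0 .
\]
\end{enumerate}
\end{problem}

\subsection{The Fredholm determinant}

Put
\[
w(u)=w_t(u)=1-\ee^{-2t/u},\qquad
\bj(u)=\begin{pmatrix}j_1(u)\\j_2(u)\end{pmatrix}=\begin{pmatrix}J_a(\sqrt u)\\\sqrt uJ_a'(\sqrt u)\end{pmatrix}.
\]
Thus $\K(u,v)=\det(\bj(u),\bj(v))/(2(u-v))$. The vector $\bj$ is $O(u^{a/2})$ at $0$ and $O(u^{1/4})$ at $\infty$. Hence $\bj/(1+u)$ and $w\bj$ belong to $L^2=L^2(0,\infty)$.

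The operator $\mathcal K=\sqrt w\,\K\sqrt w$ is non-negative with trace at most $C\int wm<\infty$. By \eqref{series}, $\det(I-\mathcal K)=D(t)>0$. So $I-\mathcal K$ is invertible, and therefore so is $I-w\K$. Define, componentwise,
\begin{equation}\label{defg}
\bg=\begin{pmatrix}g_1\\g_2\end{pmatrix}=(I-w\K)^{-1}(w\bj)\in L^2 .
\end{equation}
The map $t\mapsto(1+u)w_t(u)$ is holomorphic from $\re t>0$ into $L^\infty$. Consequently $\bg$ is a smooth $L^2$-valued function of $t>0$.

\begin{lem}\label{lem:H}
The product $g_1j_1$ is integrable, and $H(t)=-\frac14\int_0^\infty g_1j_1\dd u$.
\end{lem}

\begin{proof}
Fix $t$ and let $e_y(u)=\sqrt{w(u)}J_a(\sqrt{yu})$. Locally uniformly in $y>0$ we have $e_y^2=O(wm)$, so $y\mapsto e_y\in L^2$ is continuous. Since $w_{\lambda t}(\lambda u)=w_t(u)$, the substitution $u\mapsto\lambda u$ and \eqref{bessel} give
\[
D(\lambda t)=\det\Big(I-\frac14\int_0^\lambda e_y\otimes e_y\dd y\Big).
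\]
The operator is differentiable in $\lambda$ in trace norm, with a derivative of rank one. Jacobi's formula at $\lambda=1$ gives $H(t)=-\frac14\langle(I-\mathcal K)^{-1}e_1,e_1\rangle$. It remains to note that $g_1=\sqrt w\,(I-\mathcal K)^{-1}e_1$ and $e_1=\sqrt w\,j_1$.
\end{proof}

\subsection{The Bessel matrix}

For $\xi\notin(-\infty,0]$ and $z=\xi^{1/2}$, define in terms of modified Bessel functions
\[
\Phi(\xi)=\begin{pmatrix}I_a(z)&\frac\ii\pi K_a(z)\\zI_a'(z)&\frac\ii\pi zK_a'(z)\end{pmatrix},\qquad
T=\sqrt\pi\begin{pmatrix}1&0\\\frac\ii8(4a^2+3)&\ii\end{pmatrix}.
\]
We recall four classical properties; see \cite[\S\S10.25--10.40]{DLMF}.
\begin{enumerate}
\item[(B1)] $\det\Phi=-\ii/\pi$, and $2\xi\,\partial_\xi\Phi=L\Phi$ with $L=\begin{pmatrix}0&1\\\xi+a^2&0\end{pmatrix}$.
\item[(B2)] $\Phi\,\xi^{-a\sigma_3/2}=(\bp,\ \ell\bp+\bk)$, where the columns $\bp$ and $\bk$ are entire, $\bp(-v)=v^{-a/2}\bj(v)$ for $v>0$, and
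\[
\ell(\xi)=\frac{\xi^a}{2\ii\sin\pi a}\quad(a\notin\mathbb Z),\qquad
\ell(\xi)=\frac{(-\xi)^a\log\xi}{2\pi\ii}\quad(a\in\mathbb Z).
\]
In both cases $\ell_+(-v)-\ell_-(-v)=v^a$, and $\ell=o(1/|\xi|)$ at $0$.
\item[(B3)] As $\xi\to\infty$, uniformly in $\arg\xi$, the matrix $\Phi\sigma_3\Phi^{-1}$ is $O(|\xi|^{1/2})$, and its $(1,2)$ entry is $O(|\xi|^{-1/2})$. Indeed, for $\re z\ge0$ the functions $I_a,I_a'$ are $O(|z^{-1/2}\ee^z|)$ and $K_a,K_a'$ are $O(|z^{-1/2}\ee^{-z}|)$. The entries of $\Phi\sigma_3\Phi^{-1}$ involve only products with one factor from each column of $\Phi$, so the exponentials cancel.
\item[(B4)] $\Theta=T\Phi\Lambda$ satisfies (a), (b) and (c), with $C_1(t)$ replaced by a constant matrix $C^0$ for which $[C^0]_{12}=\frac\ii8(4a^2-1)$. This is the Bessel parametrix of \cite[Section 6]{KMVV}, normalized as in \cite[Section 5]{XDZ}. The value of $[C^0]_{12}$ is read off from $I_a(z)\sim(2\pi z)^{-1/2}\ee^z\big(1-\frac{4a^2-1}{8z}+\cdots\big)$.
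\end{enumerate}

\subsection{Construction of the solution}

For $\xi\notin(-\infty,0]$, define
\begin{equation}\label{defM}
M(\xi)=\Id+\frac12\int_0^\infty\frac{\bg(u)\,\big({-j_2(u)},\,j_1(u)\big)}{u+\xi}\dd u .
\end{equation}
The integral converges because $|\bg||\bj|/(1+u)$ is integrable, by Cauchy--Schwarz. Note that the row vector in \eqref{defM} sends a column $\mathbf c$ to $\det(\bj(u),\mathbf c)$. Put
\[
Y=M\Phi\,\xi^{-a\sigma_3/2},\qquad
\widetilde Y=Y\begin{pmatrix}1&-f\\0&1\end{pmatrix},\qquad
R=M\Phi\,\ee^{t\sigma_3/\xi}\,\Phi^{-1}.
\]

\begin{lem}\label{lem:main}
The function $\widetilde Y$ is entire. The function $R$ is analytic on $\C\setminus\{0\}$, has determinant $1$, and satisfies
\[
R(\xi)=\Id+\frac{R_1(t)}\xi+O(\xi^{-2})\quad(\xi\to\infty),\qquad [R_1(t)]_{12}=-2H(t).
\]
Both functions depend smoothly on $t$, including $\widetilde Y$ at $\xi=0$ and $R$ at $\xi=\infty$.
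\end{lem}

\begin{proof}
\emph{The first column.} By (B2), $Y=(\by,\ \ell\by+M\bk)$, where
\[
\by(\xi)=M(\xi)\bp(\xi)=\bp(\xi)+\frac12\int_0^\infty\bg(u)\,u^{a/2}\,\frac{\det(\bp(-u),\bp(\xi))}{u+\xi}\dd u .
\]
The last quotient is entire in $u$ and $\xi$. For bounded $\xi$, the factor multiplying $\bg(u)$ is $O(u^{a/2})$ at $0$ and $O(u^{-3/4})$ at $\infty$, so it is dominated by a fixed $L^2$ function. Hence $\by$ is entire in $\xi$ and smooth in $(\xi,t)$. Setting $\xi=-v$ gives $v^{a/2}\by(-v)=\bj(v)+(\K\bg)(v)$. By \eqref{defg}, it follows that
\begin{equation}\label{gy}
\bg(v)=w(v)\,v^{a/2}\,\by(-v).
\end{equation}
In particular $\bg$ is smooth in $(v,t)\in(0,\infty)^2$. So $M$ is smooth in $(\xi,t)$ up to either side of $(-\infty,0)$.

\emph{The jump.} By (B1) and (B2), $\det(\bp,\bk)=-\ii/\pi$. Plemelj's formula and \eqref{gy} give, at $\xi=-v$,
\[
(M_+-M_-)\bk=-\pi\ii\,\bg(v)\det(\bj(v),\bk(-v))=-v^{a/2}\bg(v)=-v^aw(v)\,\by(-v).
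\]
Adding the jump of $\ell\by$, we obtain
\[
Y_+(-v)=Y_-(-v)\begin{pmatrix}1&v^a\ee^{-2t/v}\\0&1\end{pmatrix}.
\]
Thus $\widetilde Y$ has no jump. Moreover $Y\ee^{t\sigma_3/\xi}$ has the same jump as $\Phi\,\xi^{-a\sigma_3/2}$, so $R$ has no jump either. Both functions are therefore analytic on $\C\setminus\{0\}$.

\emph{The points $0$ and $\infty$.} Let $[F]_\rho$ denote the area average of $|F|$ over $\rho<|\xi|<2\rho$. If $F=\sum_kF_k\xi^k$ on $\C\setminus\{0\}$, then Cauchy's formula gives $|F_k|\rho^k\le c_k[F]_\rho$, with $c_k$ depending only on $k$. Also $[1/(u+\xi)]_\rho\le C/(u+\rho)$ for $u>0$. This is clear for $u>4\rho$, and for $u\le4\rho$ it follows by integrating $1/|\zeta|$ over $|\zeta|<6\rho$. By dominated convergence,
\begin{equation}\label{avg}
[M-\Id]_\rho\le C\int_0^\infty\frac{|\bg||\bj|}{u+\rho}\dd u=
\begin{cases}o(1/\rho),&\rho\to0,\\ o(1),&\rho\to\infty.\end{cases}
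\end{equation}
Since $\widetilde Y=(\by,\ (\ell-f)\by+M\bk)$, we get $[\widetilde Y]_\rho=o(1/\rho)$ as $\rho\to0$. So $\widetilde Y$ has no negative Laurent coefficients, and it is entire. At infinity, (B3) gives
\begin{equation}\label{RM}
R=M\big(\cosh(t/\xi)\,\Id+\sinh(t/\xi)\,\Phi\sigma_3\Phi^{-1}\big)
=M\Big(\Id+\begin{pmatrix}O(|\xi|^{-1/2})&O(|\xi|^{-3/2})\\O(|\xi|^{-1/2})&O(|\xi|^{-1/2})\end{pmatrix}\Big).
\end{equation}
With \eqref{avg}, this gives $[R-\Id]_\rho\to0$ as $\rho\to\infty$. So $R-\Id$ has only negative Laurent coefficients.

\emph{The remaining claims.} The function $\det R=\pi\ii\det\widetilde Y$ is entire and tends to $1$ at infinity, so it equals $1$. Smoothness in $t$ holds on the circle $|\xi|=1$. Cauchy's formula carries it inside the circle for $\widetilde Y$, and outside for $R$. Finally, let $\xi\to+\infty$ along the real axis, where $M\to\Id$. By \eqref{RM}, dominated convergence and Lemma~\ref{lem:H},
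\[
[R_1]_{12}=\lim\xi M_{12}(\xi)=\lim\frac12\int_0^\infty\frac\xi{u+\xi}\,g_1j_1\dd u=-2H(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rhp}]
Set
\[
\Psi=TRT^{-1}\Theta=T\widetilde Y\begin{pmatrix}1&f\\0&1\end{pmatrix}\ee^{t\sigma_3/\xi}\,\xi^{a\sigma_3/2}\Lambda .
\]
By Lemma~\ref{lem:main} and (B4), the first expression satisfies (a), (b) and (c), with $C_1=TR_1T^{-1}+C^0$. The second expression gives (d), because $T\widetilde Y$ is entire with determinant $\det R=1$.

If $\Psi^*$ is another solution, then $\Psi^*\Psi^{-1}$ has no jumps, is analytic at $0$ by (d), and tends to $\Id$ by (c). Liouville's theorem gives $\Psi^*=\Psi$. Lastly,
\[
[C_1]_{12}=-\ii[R_1]_{12}+[C^0]_{12}=2\ii H+\frac\ii8(4a^2-1).
\]
Substitution in \eqref{defsigma} yields $\sigma=H-t$.
\end{proof}

\section{Derivation of the Painlev\'e Equation}\label{sec:painleve}

\begin{prop}\label{prop:painleve}
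For $a>-1$, the function $\sigma(t)=H(t)-t$ satisfies \eqref{PIII}.
\end{prop}

\begin{proof}
Primes denote derivatives in $t$. Since $\det R=1$, we may write
\[
R_1=\begin{pmatrix}\alpha&q\\\gamma&-\alpha\end{pmatrix},\qquad q=-2H=-2(\sigma+t).
\]
Let $Z=R\Phi=Y\ee^{t\sigma_3/\xi}\xi^{a\sigma_3/2}$, and put $\mathcal A=2\xi(\partial_\xi Z)Z^{-1}$ and $\mathcal B=(\partial_tZ)Z^{-1}$. The first expression for $Z$ and (B1) give
\begin{equation}\label{laxinf}
\mathcal A=R\big(L+2\xi R^{-1}\partial_\xi R\big)R^{-1},\qquad \mathcal B=(\partial_tR)R^{-1}.
\end{equation}
In particular, both matrices are analytic on $\C\setminus\{0\}$. By Lemma~\ref{lem:main} and the bounds on $f$, the matrices $Y$, $Y^{-1}$, $\partial_\xi Y$ and $\partial_tY$ are bounded near $0$. So the second expression for $Z$ gives, as $\xi\to0$,
\begin{equation}\label{laxzero}
\mathcal A=Y\big((a-2t/\xi)\sigma_3+O(\xi)\big)Y^{-1},\qquad \mathcal B=Y\big(\sigma_3/\xi+O(1)\big)Y^{-1}.
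\end{equation}
Hence $\xi\mathcal B$ and $\mathcal A+2t\mathcal B$ are entire. Expanding \eqref{laxinf} at infinity and applying Liouville's theorem, we find $\mathcal B=R_1'/\xi$ and
\begin{equation}\label{laxA}
\mathcal A=\begin{pmatrix}q&1\\\xi+a^2-2\alpha&-q\end{pmatrix}-\frac{2t}\xi\begin{pmatrix}\alpha'&q'\\\gamma'&-\alpha'\end{pmatrix}.
\end{equation}

We now compute $-\det\mathcal A$ in two ways. By \eqref{laxzero}, it equals $(a-2t/\xi)^2+O(1)$ at $0$. By \eqref{laxinf}, at infinity it equals
\[
-\det\big(L-2R_1/\xi+O(\xi^{-2})\big)=\xi+a^2-2q+O(\xi^{-1}).
\]
Therefore $-\det\mathcal A=\xi+a^2-2q-4at/\xi+4t^2/\xi^2$. Comparing the coefficients of $\xi^0$, $\xi^{-1}$ and $\xi^{-2}$ with those obtained from \eqref{laxA} gives
\[
2\alpha=q^2+2q-2tq',\qquad \gamma'=2a-2q\alpha'-(a^2-2\alpha)q',\qquad (\alpha')^2+q'\gamma'=1 .
\]
Substitute the second identity into the third to get
\[
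(\alpha'-qq')^2+(q')^2(2\alpha-q^2)=(1-aq')^2 .
\]
The first identity gives $2\alpha-q^2=2(q-tq')$ and, on differentiation, $\alpha'-qq'=-tq''$. Thus
\[
(tq'')^2+2(q')^2(q-tq')=(1-aq')^2 .
\]
With $q=-2(\sigma+t)$, this is four times \eqref{PIII}.
\end{proof}

\section{Proofs of Theorem~\ref{thm1} and Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $b=\frac12$ for $\mathrm{USp}$ and $b=-\frac12$ for $\mathrm{SO}$, and let $a=s+b$. The hypotheses become $a>-1$ and $\re h<a+1$.

Let $\ee^{\pm\ii\theta_j}$ be the eigenvalues of $A$. By Weyl's integration formula, the variables $x_j=\sin^2(\theta_j/2)$ form the Jacobi ensemble with parameters $(b,b)$. From $\varphi_A(\theta)=\ee^{-\ii N\theta}\prod_j(2\cos\theta-2\cos\theta_j)$ we get
\[
\varphi_A(0)=\prod_{j=1}^N4x_j,\qquad \frac{\varphi_A''(0)}{\varphi_A(0)}=-N^2-\sum_{j=1}^N\frac1{2x_j}.
\]
The weight $\varphi_A(0)^s$ changes the parameters to $(a,b)$. Hence
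\begin{equation}\label{reduce}
F_N^{\mathrm G}(s,h)=F_N^{\mathrm G}(s,0)\,N^{2h}\,\E[\X_N^h].
\end{equation}
The first factor is the Keating--Snaith moment \cite{KS}. For all $s>-1-b$, Selberg's integral and Stirling's formula for $G$ give
\[
F_N^{\mathrm G}(s,0)=4^{Ns}\prod_{j=1}^N\frac{\Gamma(s+b+j)\Gamma(2b+N+j)}{\Gamma(b+j)\Gamma(s+2b+N+j)}
\sim\frac{(2\pi)^{s/2}\,G(1+b)}{2^{s^2/2+2bs}\,G(1+s+b)}\,N^{s^2/2+bs}.
\]
By the duplication formula for $G$, the constant on the right is the prefactor in the theorem. Now apply Proposition~\ref{prop:moments} to \eqref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Propositions~\ref{prop:rhp} and~\ref{prop:painleve} give unique solvability and \eqref{PIII}. They also show that $\sigma(z;a)/z$ is the logarithmic derivative of $\ee^{-z}D(z)=\E[\ee^{-z\X}]$. This function is decreasing and tends to $1$ as $z\downarrow0$. Hence $\sigma(t;a)/t$ is integrable at $0$, and
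\[
\exp\bigg[\int_0^z\sigma(t;a)\frac{\mathrm dt}t\bigg]=\E[\ee^{-z\X}].
\]
For $z>0$, the $n$-th derivative of the right side is $(-1)^n\E[\X^n\ee^{-z\X}]$. Since $n>\re h$,
\[
\int_0^\infty z^{n-h-1}\X^n\ee^{-z\X}\dd z=\Gamma(n-h)\,\X^h .
\]
The integral of the absolute value is $\Gamma(n-\re h)\X^{\re h}$, which has finite expectation by Proposition~\ref{prop:moments}. Taking expectations and applying Fubini's theorem proves \eqref{mellin}, with absolute convergence.
\end{proof}

\end{document}
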